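\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\SL}{\operatorname{SL}_2(\mathbb Z)}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}
\title[Exact formulas in weight $1/2$]{Exact formulas for strongly unimodal sequences and mixed mock modular forms of weight $1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F30, 11F37, 11L05, 11P82}
\keywords{strongly unimodal sequences, mixed mock modular forms, exact formulas, circle method, Kloosterman sums}

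\begin{abstract}
In this paper we prove a Rademacher-type exact formula for mixed mock modular forms of weight $\frac12$ built from mock theta functions. It holds for all positive indices outside finitely many square classes. As an application we obtain an exact formula for the number of strongly unimodal sequences of every size. This solves a problem of Bridges and Bringmann.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

A {\it strongly unimodal sequence of size $n$} is a list of positive integers satisfying
\[
a_1<\dots<a_r>a_{r+1}>\dots>a_s,\qquad a_1+\dots+a_s=n.
\]
We write $u(n)$ for the number of such lists. Sorting them by their largest entry gives
\[
U(q):=\sum_{n\ge1}u(n)q^n=\sum_{n\ge1}(-q;q)_{n-1}^2q^n=q+q^2+3q^3+4q^4+6q^5+\dotsb,
\]
where $(a;q)_n:=\prod_{0\le j<n}(1-aq^j)$. Throughout, $e(x):=e^{2\pi ix}$ and $q:=e(\tau)$ with $\tau\in\HH$.

The model for our results is Rademacher's formula \cite{Rademacher} for the partition function,
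\[
p(n)=\frac{2\pi}{(24n-1)^{\frac34}}\sum_{k\ge1}\frac1k\sideset{}{^*}\sum_{h\bmod k}e\left(\frac{s(h,k)}2-\frac{nh}k\right)I_{\frac32}\left(\frac{\pi\sqrt{24n-1}}{6k}\right).
\]
Here $s(h,k)$ is the Dedekind sum, $I_{3/2}$ is a Bessel function, and the star means that $\gcd(h,k)=1$. The underlying modular form has weight $-\frac12$, and convergence gets harder as the weight grows. Ramanujan's mock theta function
\[
f(q):=\sum_{n\ge0}\frac{q^{n^2}}{(-q;q)_n^2}
\]
has weight $\frac12$, where even Weil's bound for Kloosterman sums does not give convergence. The exact formula for its coefficients was conjectured by Andrews \cite{Andrews} and proved by Bringmann and Ono \cite{BO} using Poincar\'e series. Andersen and Anderson \cite{AnAn} have since treated all of the mock theta functions in Ramanujan's last letter.

The function $U(q)$ is essentially a {\it mixed mock modular form}. In this paper the term means a finite sum of products of weakly holomorphic modular forms and mock theta functions, on a congruence subgroup. Bringmann and Mahlburg \cite{BMah} extended the circle method to such a function, and Bringmann and Manschot \cite{BMan} proved the first exact formula, in weight $-\frac32$. Bridges and Bringmann \cite{BB} reached weight $0$, where further examples are due to Mauth \cite{Mauth} and Rausch \cite{Rausch}. A recent preprint \cite[Section 8]{Agentic}, of which we have seen only part, outlines exact formulas for several more mock, mixed mock, and mixed false modular forms.

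The weight of $U(q)$ is $\frac12$. Rhoades \cite{Rhoades} found an asymptotic series for $u(n)$, and in the remarks following \cite[Theorem 1.1]{BB}, Bridges and Bringmann ask for methods that prove exact formulas in weight $\frac12$, naming $u(n)$ as an example. The obstacle they point to is that mixed mock modular forms have no theory of Poincar\'e series. Our first result settles their example. For odd $k$, set
\[
B_k(m):=\sideset{}{^*}\sum_{h\bmod k}e\left(s(h,k)-s(2h,k)-\frac{mh}k\right).
\]

\begin{theorem}\label{T:U}
For every $n\ge1$ we have
\begin{multline*}
u(n)=\frac1{\sqrt{24n-1}}\sum_{\substack{k\ge1\\k\text{ odd}}}\frac1k\sum_{j=0}^{k-1}(-1)^jB_k\left(n+\tfrac{j(j+1)}2\right)\\
\times\int_0^1\frac{\cosh\left(\frac{\pi(k-2j-1)x}{2\sqrt3\,k}\right)}{\cosh\left(\frac{\pi x}{2\sqrt3}\right)}\sinh\left(\frac{\pi}{6k}\sqrt{(24n-1)(1-x^2)}\right)dx.
\end{multline*}
The terms with $k>X$ sum to $O_n(X^{-\delta})$, for an absolute constant $\delta>0$.
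\end{theorem}

\begin{example}
We have $u(10)=43$. The terms $k=1$ and $k=3$ are about $42.7$ and $0.25$.
\end{example}

Theorem \ref{T:U} is a case of a general result. Let $\mathcal C(\frac ac)$ be the {\it Ford circle} with center $\frac ac+\frac i{2c^2}$ and radius $\frac1{2c^2}$, oriented clockwise. We call a positive rational number {\it $L$-admissible} if it is not of the form $tr^2$ with $t\mid L$ and $r\in\Q$. The level of a mixed mock modular form is defined in Section \ref{S:Mod}.

\begin{theorem}\label{T:Main}
Let $F(\tau)=\sum_{n\in\varrho+\Z}\alpha(n)q^n$ be a mixed mock modular form of weight $\frac12$ and level $L$. There is a $\delta>0$, depending only on $L$, such that for every $L$-admissible $n\in\varrho+\Z$ and $X\ge1$,
\[
\alpha(n)=\sum_{c\le X}\ \sideset{}{^*}\sum_{a\bmod c}\int_{\mathcal C(\frac ac)}F(\tau)e(-n\tau)\,d\tau+O_{F,n}\left(X^{-\delta}\right).
\]
\end{theorem}

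The integrals are evaluated in Proposition \ref{P:Ford} in terms of principal parts at the cusps. Some condition on $n$ is necessary, because all of them vanish if $F$ is a holomorphic theta function.

The proof needs cancellation in sums of Kloosterman sums with moduli up to $X$ and one index nearly as large as $X^2$. Bounds with such uniformity are known for particular multipliers through Kuznetsov's formula (see \cite{AA}). The indices we meet are shifted squares, and we only need an average over them. For this purpose Parseval's identity and the theorem of Goldfeld and Sarnak \cite{GS} for one fixed pair of indices are enough, at every level and cusp. A related use of the Cauchy--Schwarz inequality, in which any spectral gap suffices, appears in work of Grimmelt and Merikoski \cite{GM}.

The paper has the following structure. Section 2 collects definitions and known results. In Section 3 we prove the average bound for Kloosterman sums, and in Section 4 we combine it with a smooth form of the circle method to prove Theorem \ref{T:Main}. Section 5 treats $U(q)$ and contains the proof of Theorem \ref{T:U}. Section 6 lists some remaining questions.

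\section{Preliminaries}

\subsection{Modular results}\label{S:Mod}
We write $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL$, let $S$ and $T$ be the usual generators, and use principal branches. The multiplier $v$ of Dedekind's eta function and the slash operator of weight $\frac12$ are defined by
\[
\eta(\gamma\tau)=v(\gamma)(c\tau+d)^{\frac12}\eta(\tau),\qquad (F|\gamma)(\tau):=\frac{\eta(\tau)}{\eta(\gamma\tau)}F(\gamma\tau).
\]

A {\it unary theta function} of weight $\lambda\in\{\frac12,\frac32\}$ is a finite linear combination $\Theta=\sum_{M\ge0}\theta(M)q^M$ of series $\sum_{m\equiv r\,(\mathrm{mod}\,P)}m^{\lambda-\frac12}q^{\kappa m^2}$ with $\kappa\in\Q^+$. For $V\ge1$ it satisfies
\begin{equation}\label{E:Sparse}
\#\{M\le V^2:\theta(M)\ne0\}\ll V,\qquad \theta(M)\ll(1+M)^{\frac\lambda2-\frac14},
\end{equation}
and $\theta(0)=0$ if $\lambda=\frac32$. By Poisson summation,
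$\Theta_\gamma(\tau):=v(\gamma)(c\tau+d)^{-\lambda}\Theta(\gamma\tau)$
is again a unary theta function, and we denote its coefficients by $\theta_\gamma(M)$. For $\lambda=\frac32$ and $c,t>0$, the definition gives
\begin{equation}\label{E:Back}
v(\gamma)\overline{\Theta_\gamma\left(-\tfrac dc+it\right)}=\frac{e^{\frac{3\pi i}4}}{(ct)^{\frac32}}\sum_{M>0}\overline{\theta(M)}\,e\left(-\frac{Ma}c\right)e^{-\frac{2\pi M}{c^2t}}.
\end{equation}
For $x\in\Q$ we define the Eichler integrals
\[
R(\tau;\Theta):=\int_0^\infty\frac{\overline{\Theta(\tau+it)}}{(t+2\im\tau)^{2-\lambda}}\,dt,\qquad
E_x(\tau;\Theta):=\int_0^\infty\frac{\overline{\Theta(x+it)}}{(t-i(\tau-x))^{2-\lambda}}\,dt.
\]
The second is holomorphic in $\tau$, while
\begin{equation}\label{E:Shadow}
\frac{\partial}{\partial\overline\tau}R(\tau;\Theta)=-i(2\im\tau)^{\lambda-2}\,\overline{\Theta(\tau)}.
\end{equation}
If $g$ has weight $\lambda-\frac32$, we set $g_\gamma(\tau):=(c\tau+d)^{\frac32-\lambda}g(\gamma\tau)$.

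Let $24\mid L$ and $\varrho\in\frac1L\Z$. A holomorphic function $F$ on $\HH$ with $F(\tau+1)=e(\varrho)F(\tau)$ is a {\it mixed mock modular form of weight $\frac12$ and level $L$} if there are finitely many unary theta functions $\Theta_j$ of weight $\lambda_j$ and weakly holomorphic modular forms $g_j$ of weight $\lambda_j-\frac32$ such that $\widehat F:=F+\sum_jg_jR(\,\cdot\,;\Theta_j)$ has the following properties.
\begin{enumerate}
\item For $\gamma\in\Gamma(L)$ we have $\widehat F|\gamma=\widehat F$, $g_{j,\gamma}=g_j$, and $\Theta_{j,\gamma}=\Theta_j$.
\item For $\gamma\in\SL$, the function $F_\gamma:=\widehat F|\gamma-\sum_jg_{j,\gamma}R(\,\cdot\,;\Theta_{j,\gamma})$ grows at most exponentially as $\im\tau\to\infty$.
\end{enumerate}
Put $\Gamma:=\pm\Gamma(L)$. By (1), the functions $F_\gamma$, $g_{j,\gamma}$, and $\Theta_{j,\gamma}$ have period $L$. Moreover $F_\gamma(\tau)$ and $g_{j,\gamma}(\tau)\overline{\Theta_{j,\gamma}(w)}$ depend only on the coset $\Gamma\gamma$, as does $\Theta_{j,\gamma}$ itself if $\lambda_j=\frac32$. The next lemma is the standard transformation law.

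\begin{lemma}\label{L:Trans}
If $c>0$, then $F_\gamma$ is holomorphic and
\[
F|\gamma=F_\gamma+\sum_jg_{j,\gamma}E_{-\frac dc}(\,\cdot\,;\Theta_{j,\gamma}).
\]
\end{lemma}
\begin{proof}
The functions $R$ and $E_x$ are the integrals of $i\overline{\Theta(w)}(-i(\tau-\overline w))^{\lambda-2}d\overline w$ from $\tau$ to $i\infty$ and from $x$ to $i\infty$. We substitute $w\mapsto\gamma w$ and use $\gamma\tau-\gamma\overline w=\frac{\tau-\overline w}{(c\tau+d)(c\overline w+d)}$. The path for $R(\gamma\tau;\Theta)$ then runs from $\tau$ to $-\frac dc$, so that
\[
R(\gamma\tau;\Theta)=v(\gamma)(c\tau+d)^{2-\lambda}\left(R(\tau;\Theta_\gamma)-E_{-\frac dc}(\tau;\Theta_\gamma)\right).
\]
Inserting this in the definition of $F_\gamma$ proves the lemma.
\end{proof}

For $U(q)$ we need two results of Zwegers. Set
\[
\mu(z;\tau):=\frac{e^{\pi iz}}{\vartheta(z;\tau)}\sum_{m\in\Z}\frac{(-1)^me(mz)q^{\frac{m(m+1)}2}}{1-e(z)q^m},\qquad
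\widehat\mu(z;\tau):=\mu(z;\tau)+\frac i2R\left(\tau;\eta^3\right),
\]
where $\vartheta(z;\tau):=-iq^{\frac18}e^{-\pi iz}(q;q)_\infty(e(z);q)_\infty(e(-z)q;q)_\infty$. This is Zwegers' function with equal elliptic variables. Recall that $\eta^3=\sum_{m\ge1}\left(\frac{-4}m\right)mq^{m^2/8}$.

\begin{lemma}\cite[Theorem 1.11]{ZwThesis}\label{L:Mu}
The function $\widehat\mu(z;\tau)$ has periods $1$ and $\tau$ in $z$, and
\[
\widehat\mu\left(\tfrac z{c\tau+d};\gamma\tau\right)=v(\gamma)^{-3}(c\tau+d)^{\frac12}\widehat\mu(z;\tau).
\]
\end{lemma}

\begin{lemma}\cite[Theorem 3.6]{Zw}\label{L:f}
There are unary theta functions $\Theta'$ and $\Theta''$ of weight $\frac32$ such that $\widehat f:=q^{-\frac1{24}}f(q)+R(\tau;\Theta')$ satisfies
\[
\widehat f|S=2q^{\frac13}\omega\big(q^{\frac12}\big)+R(\tau;\Theta''),
\]
where $\omega(q)\in\Z[[q]]$ is Watson's third order mock theta function. Furthermore $\widehat f(\tau+1)=e(-\frac1{24})\widehat f(\tau)$ and $(\widehat f|S)(\tau+2)=e(\frac23)(\widehat f|S)(\tau)$.
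\end{lemma}

\subsection{Analytic results}
For $\sigma\in\SL$, $c\ge1$, and $m,N\in\frac1L\Z$, define
\[
S_\sigma(m,N;c):=\sum_\gamma v(\gamma)e\left(-\frac{ma+Nd}c\right),\qquad K_\sigma(m,N;c):=\sum_\gamma e\left(-\frac{ma+Nd}c\right).
\]
Both sums run over the $\gamma\in\Gamma\sigma$ with lower left entry $c$ and $0\le a,d<Lc$.

\begin{lemma}\label{L:Weil}
For $m>0$, both sums are $O_{L,\eps}(m^{\frac12}c^{\frac12+\eps})$, uniformly in $N$.
\end{lemma}
\begin{proof}
We use that the Kloosterman sum $\sum^*_{a\bmod P}e(\frac{Aa+B\overline a}P)$ is $O(\gcd(A,P)^{\frac12}P^{\frac12+\eps})$, as is its twist by $(\frac aP)$ for odd $P$ \cite[Chapter 4]{IwTopics}.

It suffices to sum over one class $\gamma\equiv\left(\begin{smallmatrix}a_0&b_0\\c&d_0\end{smallmatrix}\right)\pmod L$. The conditions are then $a\equiv a_0$, $d\equiv d_0\pmod L$, and $ad\equiv1+b_0c\pmod{Lc}$. By \cite[Chapter 4, Theorem 2]{Knopp}, $v(\gamma)$ is a function of $\gamma$ modulo $24$ times $(\frac dc)$ or $(\frac cd)$, according as $c$ is odd or even. By quadratic reciprocity it is therefore a constant multiple of $(\frac d{c'})$ on our class, where $c'$ is the largest divisor of $c$ prime to $L$.

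We now factor the sum by the Chinese Remainder Theorem. The factor modulo $c'$ is a Kloosterman sum or its twist, with $A$ equal to $Lm$ times a unit. Next suppose that $p^l\,\|\,L$ with $l\ge1$, and that $p^r\,\|\,Lc$. If $p\nmid c$, then the factor at $p$ is $O_L(1)$. If $p\mid c$, then $d\equiv(1+b_0c)\overline a\pmod{p^r}$, and the condition on $d$ follows from that on $a$. Detecting the latter with additive characters gives an average of Kloosterman sums modulo $p^r$, in each of which $\gcd(A,p^r)\le p^l\gcd(Lm,p^r)$. Multiplying the bounds finishes the proof.
\end{proof}

Our only spectral input is the next theorem, which we state for the group $\Gamma$ and the multiplier $v$.

\begin{theorem}\cite[Theorem 2]{GS}\label{T:GS}
Let $u_1,\dots,u_r$ be an orthonormal basis of the square-integrable eigenfunctions of the weight $\frac12$ Laplacian with eigenvalues $s_j(1-s_j)$, $s_j>\frac12$. For $0<n\in\frac1L\Z$ we have
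\[
\sum_{c\le X}\frac{\overline{S_I(n,n;c)}}c=\sum_{j=1}^r\tau_jX^{2s_j-1}+O\left(X^{\frac13+\eps}\right),
\]
where the constant $\tau_j$ vanishes if the Fourier coefficient of $u_j$ at $e(nx)$ does.
\end{theorem}

\begin{lemma}\label{L:Gap}
There is a $\delta_0\in(0,\frac1{10}]$, depending only on $L$, such that for $L$-admissible $n\in\frac1L\Z$,
\[
\sum_{c\le X}\frac{S_I(n,n;c)}c\ll_{n,L}X^{\frac12-\delta_0}.
\]
\end{lemma}
\begin{proof}
We have $s_j\le\frac34$, with equality only if $u_j=(\im\tau)^{\frac14}h$ for a holomorphic modular form $h$ of weight $\frac12$ (see \cite{Sarnak}). In that case $h(L\tau)\in M_{\frac12}(\Gamma_1(L^2))$, since $\eta(L\tau)$ is a theta function of level $24L$. By the theorem of Serre and Stark \cite{SS}, this space is spanned by series supported on exponents $tm^2$ with $t\mid L^2$. Hence the coefficient of $q^n$ in $h$ is zero, and Theorem \ref{T:GS} applies.
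\end{proof}

\section{Sums of Kloosterman sums}

In this section and the next, $n\in\frac1L\Z$ is fixed and $L$-admissible. Implied constants may depend on $n$, $L$, $F$, and $\eps$. Lemma \ref{L:Weil} bounds the sum in the following proposition by $VX^{\frac12+\eps}$, and our goal is to save a power of $X$.

\begin{proposition}\label{P:Avg}
Let $1\le V\le X^{\frac{11}{12}}$, and let $\mathcal N\subset\frac1L\Z\cap[-V^2,V^2]$ have at most $V$ elements. Then for $\sigma\in\SL$ and $\delta_1:=\frac{\delta_0}{200}$ we have
\[
\sum_{N\in\mathcal N}\Bigg|\sum_{c\le X}\frac{S_\sigma(n,N;c)}c\Bigg|\ll VX^{\frac12-\delta_1}.
\]
\end{proposition}

We may assume that $X$ is large. Put $\Delta:=X^{-\delta_0/160}$, and choose a smooth $\psi\ge0$ supported in $[1,1+\Delta]$ with $\int\psi=1$, $\psi\ll\Delta^{-1}$, and $\psi'\ll\Delta^{-2}$. Define
\[
w(t):=t\psi\big(\sqrt t\big),\qquad\Psi(r):=\int_0^r\frac{\psi(s)}{\sqrt{r-s}}\,ds,\qquad H_N(Z):=\sum_{c\le Z}\frac{S_\sigma(n,N;c)}{c^{\frac32}}\Psi\left(\frac Zc\right).
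\]
Note that $w$ is supported in $[1,4]$, that $\Psi\ll\Delta^{-1}$, and that $\Psi(r)=0$ for $r\le1$.

Let $J(\gamma,z)$ be $\eta(\gamma z)/\eta(z)$ divided by its absolute value, and let $\Gamma_\infty:=\pm\langle T^L\rangle$. For $0<y\le1$ we use the incomplete Poincar\'e series
\[
P_\sigma(z):=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma\sigma}\overline{J(\gamma,z)}\,w\left(\frac{\im\gamma z}y\right)e(n\re\gamma z).
\]
Since $J$ is a cocycle, $|P_I|$ is $\Gamma$-invariant and $|P_\sigma(z)|=|P_I(\sigma z)|$. We write $\|P\|$ for the norm of $P_I$ in $L^2(\Gamma\backslash\HH)$.

For $c>0$ we have $J(\gamma,z)=v(\gamma)e^{\frac i2\arg(cz+d)}$ and $\gamma z=\frac ac-\frac1{c^2(z+d/c)}$. Unfolding and writing $z+\frac dc=Y(\xi+i)$ gives
\begin{equation}\label{E:Fourier}
\mathcal P_\sigma(N,Y):=\int_0^LP_\sigma(x+iY)e(-Nx)\,dx=Y\sum_{c\ge1}\overline{S_\sigma(n,N;c)}\,\mathcal I(c,N,Y)+O\left(w\left(\tfrac Yy\right)\right).
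\end{equation}
The last term comes from $c=0$, and
\[
\mathcal I(c,N,Y):=\int_\R e^{-\frac i2\arg(\xi+i)}\,w\left(\frac1{c^2yY(1+\xi^2)}\right)e\left(-\xi NY-\frac{\xi n}{c^2Y(1+\xi^2)}\right)d\xi.
\]
With $Z:=(yY)^{-\frac12}$, the integrand vanishes unless
\begin{equation}\label{E:Support}
c\le Z,\qquad|\xi|\le\frac Zc,\qquad\frac1{c^2Y(1+\xi^2)}\le4y.
\end{equation}

\begin{lemma}\label{L:Norm}
We have $\|P\|^2\ll\Delta^{-3}y^{-\frac32+\delta_0}$.
\end{lemma}
\begin{proof}
Unfolding gives $\|P\|^2=\int_0^\infty w(\frac Yy)\mathcal P_I(n,Y)\frac{dY}{Y^2}$. Let $y\le Y\le4y$, and regard $c\ge1$ as a real variable. By \eqref{E:Support}, $\mathcal I(c,n,Y)$ vanishes for $c>\frac1y$, and
\[
\mathcal I(c,n,Y)\ll\frac1{\Delta cy},\qquad\frac\partial{\partial c}\mathcal I(c,n,Y)\ll\frac1{\Delta^2c^2y}.
\]
Partial summation and Lemma \ref{L:Gap} bound the sum over $c$ in \eqref{E:Fourier} by
\[
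\int_1^{1/y}c^{\frac12-\delta_0}\frac{dc}{\Delta^2cy}\ll\Delta^{-2}y^{-\frac32+\delta_0}.
\]
The term with $c=0$ contributes $O(\Delta^{-2}y^{-1})$ to $\|P\|^2$, and the lemma follows.
\end{proof}

The Fourier coefficients of $P_\sigma$ are close to the sums $H_N$.

\begin{lemma}\label{L:Abel}
If $Z=(yY)^{-\frac12}\ge1$, then
\[
|H_N(Z)|\ll\frac{|\mathcal P_\sigma(N,Y)|}{YZ^{\frac32}}+\Delta^{-1}Z^\eps(|N|Y+y)^{\frac12}.
\]
\end{lemma}
\begin{proof}
We replace the last factor in the integrand of $\mathcal I$ by $1$. By \eqref{E:Support} and $e(x)-1\ll|x|^{\frac12}$, this changes $\mathcal I$ by $O(\Delta^{-1}(Z/c)^{\frac32}(|N|Y+y)^{\frac12})$. By Lemma \ref{L:Weil}, the resulting error in \eqref{E:Fourier} is
\[
O\left(\Delta^{-1}YZ^{\frac32+\eps}(|N|Y+y)^{\frac12}\right).
\]
This absorbs the term with $c=0$, which is present only if $Y\asymp y\asymp Z^{-1}$.

In the remaining integral put $r:=\frac Zc$ and $\xi=\tan\phi$, combine $\phi$ with $-\phi$, and then put $\rho:=\cos\phi$. As $2\cos\frac\phi2=\sqrt{2(1+\rho)}$, we obtain
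\[
\int_\R e^{-\frac i2\arg(\xi+i)}w\left(\frac{r^2}{1+\xi^2}\right)d\xi=\sqrt2e^{-\frac{\pi i}4}\int_0^1\frac{w(r^2\rho^2)}{\rho^2\sqrt{1-\rho}}\,d\rho=\sqrt2e^{-\frac{\pi i}4}r^{\frac32}\Psi(r).
\]
Thus the main term in \eqref{E:Fourier} is $\sqrt2e^{-\frac{\pi i}4}YZ^{\frac32}\overline{H_N(Z)}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:Avg}]
We first bound $H_N$ on average. Let $\Delta^4X\le Z_0\le X$, and choose
\[
Y_0:=V^{-2}X^{-\frac{\delta_0}8},\qquad y:=\frac1{Z_0^2Y_0}\le X^{-\frac16+\frac{\delta_0}8+\frac{\delta_0}{20}}\le X^{-\frac18}.
\]
As $Y$ runs through $[\frac{Y_0}4,Y_0]$, the variable $Z$ runs through $[Z_0,2Z_0]$, and $|N|Y+y\ll X^{-\delta_0/8}$ for $N\in\mathcal N$. The box $[0,L]\times[\frac{Y_0}4,Y_0]$ contains $O(Y_0^{-1})$ points of any $\SL$-orbit \cite[Lemma 2.10]{IwSpectral}. Parseval's identity therefore gives
\[
\frac1{Y_0}\int_{Y_0/4}^{Y_0}\sum_N|\mathcal P_\sigma(N,Y)|^2dY\ll Y_0\int_{Y_0/4}^{Y_0}\int_0^L|P_\sigma(x+iY)|^2\frac{dx\,dY}{Y^2}\ll\|P\|^2.
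\]
Note that $Y_0Z_0^{3/2}=Y_0^{1/4}y^{-3/4}$. By the Cauchy--Schwarz inequality and Lemmas \ref{L:Norm} and \ref{L:Abel},
\begin{equation}\label{E:Mean}
\frac1{Z_0}\int_{Z_0}^{2Z_0}\sum_{N\in\mathcal N}|H_N(Z)|\,dZ\ll\frac{V^{\frac12}y^{\frac{\delta_0}2}}{\Delta^2Y_0^{\frac14}}+\frac V\Delta X^{-\frac{\delta_0}{16}+\eps}\ll\frac V{\Delta^2}X^{-\frac{\delta_0}{32}}.
\end{equation}

Next we recover the sharp sum. Since $\int_s^r(r-t)^{-\frac12}(t-s)^{-\frac12}dt=\pi$, Lemma \ref{L:Weil} yields
\[
\frac1\pi\int_0^X\frac{H_N(Z)}{\sqrt{X-Z}}\,dZ=\sum_{c\ge1}\frac{S_\sigma(n,N;c)}c\int_0^{X/c}\psi(s)\,ds=\sum_{c\le X}\frac{S_\sigma(n,N;c)}c+O\left(\Delta X^{\frac12+\eps}\right).
\]
The same lemma gives $H_N(Z)\ll\Delta^{-1}X^\eps$, so the ranges $Z\le\Delta^4X$ and $Z\ge(1-\Delta^4)X$ contribute $O(\Delta X^{\frac12+\eps})$ to the integral. Between them we have $(X-Z)^{-\frac12}\le\Delta^{-2}X^{-\frac12}$, and we apply \eqref{E:Mean} on dyadic intervals. Altogether the sum in the proposition is
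\[
\ll VX^{\frac12}\left(\Delta X^\eps+\Delta^{-4}X^{-\frac{\delta_0}{32}}\right)\ll VX^{\frac12-\frac{\delta_0}{160}+\eps}.\qedhere
\]
\end{proof}

\section{Mixed mock modular forms of weight $\frac12$}

We replace the Farey dissection by a smooth partition of unity. Take a smooth $\varphi_0$ that vanishes on $(0,\frac12]$, is positive on $(\frac12,\infty)$, and equals $1$ on $[2,\infty)$. Set
\[
\varphi(z):=\frac{\varphi_0(\im z)}{\sum_\gamma\varphi_0(\im\gamma z)},
\]
where $\gamma$ runs over $\pm\langle T\rangle\backslash\SL$. Then $\varphi$ is smooth, has period $1$, and satisfies $\sum_\gamma\varphi(\gamma z)=1$. It is $0$ for $\im z\le\frac12$ and $1$ for $\im z\ge2$. Hence $\overline\partial\varphi:=\partial\varphi/\partial\overline z$ is supported in the strip $\mathcal S:=\{\frac12\le\im z\le2\}$.

For $\zeta\in\mathcal S$ define
\[
T_c(\zeta):=\sideset{}{^*}\sum_{a\bmod c}v(\gamma)e\left(-\frac{na}c\right)\overline\partial\varphi\left(\zeta-\frac dc\right)(F|\gamma)\left(\zeta-\frac dc\right),
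\]
where $\gamma$ has first column $(a,c)$. Each summand depends only on $a$ modulo $c$, because $v(\gamma)(F|\gamma)(\zeta-\frac dc)=(c\zeta)^{-\frac12}F(\frac ac-\frac1{c^2\zeta})$.

\begin{proposition}\label{P:Key}
With $\delta:=\frac{\delta_1}2$ we have, uniformly for $\zeta\in\mathcal S$,
\[
\sum_{c\le X}\frac{T_c(\zeta)}c\ll X^{\frac12-\delta}.
\]
\end{proposition}
\begin{proof}
By Lemma \ref{L:Trans}, each $T_c$ is bounded on $\mathcal S$. It is therefore enough to treat sums over $X<c\le X'$, with $X$ large and $X'\le2X$. We denote these by $\sum'$.

We average each summand of $T_c$ over the $L^2$ corresponding matrices with $0\le a,d<Lc$, sort these into cosets $\Gamma\sigma$, and apply Lemma \ref{L:Trans}. Each of the functions $h=F_\sigma\overline\partial\varphi$ and $h=g_{j,\sigma}\overline\partial\varphi$ is smooth with period $L$, so
\[
h\left(\zeta-\frac dc\right)=\sum_{N\in\frac1L\Z}h_N(\zeta)e\left(-\frac{Nd}c\right),\qquad h_N(\zeta)\ll(1+|N|)^{-3},
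\]
uniformly on $\mathcal S$. Thus $T_c(\zeta)$ is a fixed finite linear combination of expressions
\[
\sum_Nh_N(\zeta)S_\sigma(n,N;c)\qquad\text{and}\qquad\sum_Nh_N(\zeta)\int_0^\infty W_c(N,t)(t-i\zeta)^{\lambda-2}dt.
\]
Here $\Theta$ is one of the $\Theta_j$, its weight is $\lambda$, and
\begin{equation}\label{E:W1}
W_c(N,t):=\sum_\gamma v(\gamma)e\left(-\frac{na+Nd}c\right)\overline{\Theta_\sigma\left(-\tfrac dc+it\right)}=\sum_M\overline{\theta_\sigma(M)}S_\sigma(n,N-M;c)e^{-2\pi Mt},
\end{equation}
with $\gamma$ as in the definition of $S_\sigma$. Write $D(N):=|\sum'S_\sigma(n,N;c)/c|$. Since $|t-i\zeta|\gg1+t$, it suffices to prove that
\begin{equation}\label{E:Goal}
D(N)+\int_0^\infty\left|\sideset{}{'}\sum\frac{W_c(N,t)}c\right|(1+t)^{\lambda-2}dt\ll(1+|N|)X^{\frac12-\delta}.
\end{equation}

We claim that for $1\le V\le2X^{\frac9{10}}$,
\begin{equation}\label{E:Block}
D(N)+\sum_{\substack{M\le V^2\\\theta_\sigma(M)\ne0}}D(N-M)\ll(1+|N|)VX^{\frac12-\delta_1}.
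\end{equation}
If $|N|>X^{\frac12}$, this follows from \eqref{E:Sparse} and Lemma \ref{L:Weil}. Otherwise it follows from \eqref{E:Sparse} and Proposition \ref{P:Avg}, applied at $X$ and $X'$ with $V$ replaced by a large constant times $V+|N|^{\frac12}$. The case $V=1$ handles the first term in \eqref{E:Goal}.

Suppose that $\lambda=\frac12$. By \eqref{E:W1} and \eqref{E:Sparse}, the integral in \eqref{E:Goal} is $\ll\sum(1+M)^{-1}D(N-M)$, summed over the $M$ with $\theta_\sigma(M)\ne0$. The terms with $M\le X^{\frac95}$ are acceptable, by \eqref{E:Block} for dyadic $V$. The others sum to $O(1)$ by Lemma \ref{L:Weil}.

Now suppose that $\lambda=\frac32$. We split the integral at $t_0:=X^{-\frac74}$. By \eqref{E:W1} and \eqref{E:Sparse}, the range $t\ge t_0$ contributes
\[
\ll\sum_{\theta_\sigma(M)\ne0}M^{-\frac12}e^{-2\pi Mt_0}D(N-M)\ll(1+|N|)X^{\frac12-\delta_1}\log X.
\]
Here we used \eqref{E:Block} dyadically for $M\le X^{\frac95}$, and Lemma \ref{L:Weil} together with the exponential decay for larger $M$.

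For $t\le t_0$ we expand the theta function at the other cusp. By \eqref{E:Back},
\[
W_c(N,t)=\frac{e^{\frac{3\pi i}4}}{(ct)^{\frac32}}\sum_{M>0}\overline{\theta(M)}K_\sigma(n+M,N;c)e^{-\frac{2\pi M}{c^2t}}.
\]
We substitute $s=\frac1{c^2t}$, so that $s\ge s_0:=\frac14X^{-\frac14}$. Lemma \ref{L:Weil} and \eqref{E:Sparse} give
\[
\int_0^{t_0}|W_c(N,t)|\,dt\ll X^\eps\sum_{\theta(M)\ne0}M\int_{s_0}^\infty e^{-2\pi Ms}\frac{ds}{\sqrt s}\ll X^\eps\sum_{\theta(M)\ne0}M^{\frac12}e^{-\pi Ms_0}\ll X^{\frac14+\eps}.
\]
As $\sum'\frac1c\ll1$, this completes the proof of \eqref{E:Goal}.
\end{proof}

We can now prove the general formula.

\begin{proof}[Proof of Theorem \ref{T:Main}]
Let $0<y<\frac12$. We insert the partition of unity in the integral for $\alpha(n)$ and unfold, which gives
\[
\alpha(n)=\int_{iy}^{1+iy}F(\tau)e(-n\tau)\,d\tau=\sum_{c\ge1}\ \sideset{}{^*}\sum_{a\bmod c}\int_{\R+iy}\varphi\left(\gamma^{-1}\tau\right)F(\tau)e(-n\tau)\,d\tau.
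\]
Only finitely many terms are nonzero. Put $\tau=\frac ac-\frac1{c^2\zeta}$. Then $\gamma^{-1}\tau=\zeta-\frac dc$ and
\begin{equation}\label{E:Form}
F(\tau)e(-n\tau)\,d\tau=v(\gamma)e\left(-\frac{na}c\right)(F|\gamma)\left(\zeta-\frac dc\right)e\left(\frac n{c^2\zeta}\right)\frac{d\zeta}{(c\zeta)^{\frac32}}.
\end{equation}
The line $\R+iy$ becomes the positively oriented boundary of the disk $c^2y|\zeta|^2\le\im\zeta$, and the integrand vanishes near $\zeta=0$. Define
\[
\Phi(X,\zeta):=2i\zeta^{-\frac32}\sum_{c\le X}c^{-\frac32}e\left(\frac n{c^2\zeta}\right)T_c(\zeta).
\]
Green's formula $\oint h\,d\zeta=2i\iint\overline\partial h\,dA$, applied to each disk, shows that
\begin{equation}\label{E:Green1}
\alpha(n)=\iint_{\mathcal S}\Phi\left(\frac1{|\zeta|}\sqrt{\frac{\im\zeta}y},\zeta\right)dA(\zeta).
\end{equation}

Under the same substitution, $\mathcal C(\frac ac)$ becomes the line $\im\zeta=1$, traversed from right to left. For fixed $\gamma$ the form \eqref{E:Form} is $O(|\zeta|^{-\frac32})$ on $\mathcal S$. We may thus move this line to $\im\zeta=2$, where $\varphi=1$, and apply Green's formula to $\mathcal S$. This gives
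\begin{equation}\label{E:Green2}
\sum_{c\le X}\ \sideset{}{^*}\sum_{a\bmod c}\int_{\mathcal C(\frac ac)}F(\tau)e(-n\tau)\,d\tau=\iint_{\mathcal S}\Phi(X,\zeta)\,dA(\zeta).
\end{equation}

By Proposition \ref{P:Key} and partial summation, the limit $\Phi(\infty,\zeta)$ exists, and
\[
\Phi(X,\zeta)-\Phi(\infty,\zeta)\ll|\zeta|^{-\frac32}(1+X)^{-\delta}\qquad(X\ge0,\ \zeta\in\mathcal S).
\]
The function $|\zeta|^{-\frac32}$ is integrable on $\mathcal S$. Letting $y\to0$ in \eqref{E:Green1}, dominated convergence yields $\alpha(n)=\iint_{\mathcal S}\Phi(\infty,\zeta)\,dA$. Comparison with \eqref{E:Green2} proves the theorem.
\end{proof}

It remains to evaluate the integrals. Write $F_\gamma=\sum_\nu\alpha_\gamma(\nu)q^\nu$ and $g_{j,\gamma}=\sum_\nu\beta_{j,\gamma}(\nu)q^\nu$. With $C_{3/2}:=\sqrt2$ and $C_{1/2}:=4\sqrt2\pi$, set
\[
\Lambda_{j,\gamma}(r):=C_{\lambda_j}r^{1-\lambda_j}\int_0^\infty\overline{\Theta_{j,\gamma}\left(-\tfrac dc+it\right)}e^{-2\pi rt}dt\qquad(r>0).
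\]

\begin{proposition}\label{P:Ford}
If $\gamma$ has first column $(a,c)$ with $c>0$, then
\begin{multline*}
\int_{\mathcal C(\frac ac)}F(\tau)e(-n\tau)\,d\tau=e^{\frac{\pi i}4}v(\gamma)\sqrt{\frac2{nc}}\sum_{\nu>0}e\left(\frac{\nu d-na}c\right)\Bigg(\alpha_\gamma(-\nu)\sinh\left(\frac{4\pi\sqrt{\nu n}}c\right)\\
+\sum_j\beta_{j,\gamma}(-\nu)\int_0^\nu\Lambda_{j,\gamma}(r)\sinh\left(\frac{4\pi\sqrt{(\nu-r)n}}c\right)dr\Bigg).
\end{multline*}
\end{proposition}
\begin{proof}
From $(t-i\zeta)^{\lambda-2}=C_\lambda\int_0^\infty e^{-2\pi rt}e(r\zeta)r^{1-\lambda}dr$ we find that
\[
E_{-\frac dc}\left(\zeta-\tfrac dc;\Theta_{j,\gamma}\right)=\int_0^\infty\Lambda_{j,\gamma}(r)e(r\zeta)\,dr.
\]
We insert this, Lemma \ref{L:Trans}, and the Fourier expansions in \eqref{E:Form}. Everything converges absolutely on $\im\zeta=1$, so we may integrate term by term. For real $m$ we have
\[
-\int_{\R+i}e\left(-m\zeta+\frac n{c^2\zeta}\right)\frac{d\zeta}{\zeta^{\frac32}}=\begin{cases}e^{\frac{\pi i}4}c\sqrt{\frac2n}\sinh\left(\frac{4\pi\sqrt{mn}}c\right)&\text{if }m>0,\\0&\text{if }m\le0.\end{cases}
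\]
Indeed, with $\zeta=is$, this says that the inverse Laplace transform of $s^{-\frac32}e^{B/s}$ is $\sinh(2\sqrt{Bt})/\sqrt{\pi B}$. The proposition follows.
\end{proof}

\section{The function $U(q)$}

Extending the sum for $f(q)$ to negative $n$ adds $4U(q)$ to it. A bilateral identity of Ramanujan \cite[Entry 3.4.7]{AB}, in the form given in \cite[equation (1.3)]{BJS}, evaluates the result as
\[
f(q)+4U(q)=\frac2{(q;q)_\infty}\sum_{m\in\Z}\frac{q^{\frac{m(m+1)}2}}{1+q^m}.
\]
Let $g(\tau):=\eta(2\tau)^2/\eta(\tau)^2$. Since $\vartheta(\frac12;\tau)=-2g(\tau)\eta(\tau)$, we obtain
\begin{equation}\label{E:U}
F(\tau):=q^{-\frac1{24}}U(q)=ig(\tau)\mu\left(\tfrac12;\tau\right)-\tfrac14q^{-\frac1{24}}f(q).
\end{equation}
The next lemma shows that the principal parts of the two summands cancel at every cusp.

\begin{lemma}\label{L:U}
The function $F$ is a mixed mock modular form of weight $\frac12$ and level $24$, with $(g_1,\Theta_1)=(-\frac g2,\eta^3)$ and $(g_2,\Theta_2)=(-\frac14,\Theta')$. Every $F_\gamma$ has only positive exponents.
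\end{lemma}
\begin{proof}
Put $G:=ig\,\widehat\mu(\frac12;\tau)$, so that $\widehat F=G-\frac14\widehat f$ by \eqref{E:U}. By Lemma \ref{L:Mu}, we have $G|\gamma=\chi(\gamma)G$ for a character $\chi$ of $\Gamma_0(2)$. This character is trivial on $\Gamma(24)$, since $g$ is invariant and $v^4=1$ there. The same lemma gives
\[
G|S=-ig_S\,\mu\left(\tfrac\tau2;\tau\right)+\tfrac12g_SR\left(\tau;\eta^3\right),\qquad g_S(\tau)=\frac{\eta(\frac\tau2)^2}{2\eta(\tau)^2}.
\]
From the definitions, $g_S\in q^{-\frac1{24}}\C[[q^{\frac12}]]$ and $\mu(\frac\tau2;\tau)\in q^{\frac38}\C[[q^{\frac12}]]$. As $R(\tau+1;\eta^3)=e(-\frac18)R(\tau;\eta^3)$, we find that
\[
G(\tau+1)=e\left(-\tfrac1{24}\right)G(\tau),\qquad(G|S)(\tau+2)=e\left(\tfrac23\right)(G|S)(\tau).
\]
By Lemma \ref{L:f}, $\widehat f$ satisfies the same two equations. Since $-I$, $T$, and $ST^2S^{-1}$ generate $\Gamma_0(2)$, it also transforms with the character $\chi$.

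By \eqref{E:Shadow}, each of these transformation laws holds separately for the non-holomorphic terms in the definition of $F_\gamma$. In particular $\Theta'_\gamma=\Theta'$ on $\Gamma(24)$ and $\Theta'_S=\Theta''$. Moreover each $F_\gamma$ is a constant multiple of $F(\tau)$, $F_S(\tau)$, or $F_S(\tau+1)$, according to the coset $\Gamma_0(2)\gamma$. Finally $F=O(q^{\frac{23}{24}})$, and
\[
F_S=-ig_S\,\mu\left(\tfrac\tau2;\tau\right)-\tfrac12q^{\frac13}\omega\big(q^{\frac12}\big)=O\big(q^{\frac13}\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:U}]
The integer $24n-1$ is prime to $6$ and is not a square, so $n-\frac1{24}$ is $24$-admissible. We apply Theorem \ref{T:Main} and Proposition \ref{P:Ford} with this index, writing $\frac hk$ for $\frac ac$. By Lemma \ref{L:U}, only the principal part of $g_{1,\gamma}$ contributes. If $k$ is even, then $g_\gamma$ is a multiple of $g=q^{\frac1{12}}+\dotsb$, and the integral vanishes.

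Let $k$ be odd, and choose $\gamma$ with $d$ even. Then $2\gamma\tau=\left(\begin{smallmatrix}2h&b\\k&d/2\end{smallmatrix}\right)\frac\tau2$. Dedekind's formula $v(\gamma)=e(\frac{a+d}{24c}-\frac{s(a,c)}2-\frac18)$, valid for $c>0$, gives
\[
g_{1,\gamma}=-\frac14e\left(\frac{2h-d}{24k}+s(h,k)-s(2h,k)\right)q^{-\frac1{24}}\left(1+O\big(q^{\frac12}\big)\right).
\]
Hence only $\nu=\frac1{24}$ occurs. From \eqref{E:Back} and $\int_0^\infty t^{-\frac32}e^{-At-B/t}dt=\sqrt{\pi/B}\,e^{-2\sqrt{AB}}$, we have
\[
v(\gamma)\Lambda_{1,\gamma}(r)=\frac{2\sqrt2e^{\frac{3\pi i}4}}{\sqrt{kr}}\sum_{m\ge1}\left(\frac{-4}m\right)e\left(-\frac{m^2h}{8k}\right)e^{-\frac{\pi m\sqrt{2r}}k}.
\]
We substitute $r=\frac{x^2}{24}$ in Proposition \ref{P:Ford} and sum over $h$. For odd $m$ put $b(m):=(\frac{-4}m)B_k(n+\frac{m^2-1}8)$, and let $\kappa:=\frac{\pi x}{2\sqrt3}$. The Ford circles with denominator $k$ then contribute
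\[
\frac2{k\sqrt{24n-1}}\int_0^1\sum_{\substack{m\ge1\\m\text{ odd}}}b(m)e^{-\frac{m\kappa}k}\sinh\left(\frac\pi{6k}\sqrt{(24n-1)(1-x^2)}\right)dx.
\]
Because $k$ is odd, we have $b(m+2k)=-b(m)$ and $b(2k-m)=b(m)$. For $x>0$ it follows that
\[
\sum_{\substack{m\ge1\\m\text{ odd}}}b(m)e^{-\frac{m\kappa}k}=\sum_{\substack{0<m<2k\\m\text{ odd}}}\frac{b(m)e^{-\frac{m\kappa}k}}{1+e^{-2\kappa}}=\sum_{\substack{0<m<2k\\m\text{ odd}}}b(m)\frac{\cosh\left(\frac{(k-m)\kappa}k\right)}{2\cosh\kappa}.
\]
Writing $m=2j+1$ completes the proof.
\end{proof}

\section{Concluding remarks}

We have not tracked the dependence of the error term on $n$, and so we do not determine how many terms of Theorem \ref{T:U} are needed to obtain $u(n)$ by rounding. For indices that are not $L$-admissible, we expect Theorem \ref{T:Main} to hold after a holomorphic theta function is subtracted from $F$, but we have not proved this. Our argument also relies on the sparsity in \eqref{E:Sparse} and on the weight being $\frac12$. Shadows that are not unary theta functions, and forms of larger weight, are not covered.

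\begin{thebibliography}{99}
\bibitem{Agentic} {\it Agentic $q$-series and modular forms}, preprint, arXiv:2612.40125.
\bibitem{AA} S. Ahlgren and N. Andersen, {\it Kloosterman sums and Maass cusp forms of half integral weight for the modular group}, Int. Math. Res. Not. (2018), 492--570.
\bibitem{AnAn} N. Andersen and G. Anderson, {\it Transcendental formulas for the coefficients of Ramanujan's mock theta functions}, arXiv:2509.02777.
\bibitem{Andrews} G. Andrews, {\it On the theorems of Watson and Dragonette for Ramanujan's mock theta functions}, Amer. J. Math. {\bf 88} (1966), 454--490.
\bibitem{AB} G. Andrews and B. Berndt, {\it Ramanujan's lost notebook. Part II}, Springer, New York, 2009.
\bibitem{BB} W. Bridges and K. Bringmann, {\it A Rademacher-type exact formula for partitions without sequences}, arXiv:2304.01377.
\bibitem{BJS} K. Bringmann and C. Jennings-Shaffer, {\it Unimodal sequence generating functions arising from partition ranks}, arXiv preprint (2018).
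\bibitem{BMah} K. Bringmann and K. Mahlburg, {\it An extension of the Hardy--Ramanujan circle method and applications to partitions without sequences}, Amer. J. Math. {\bf 133} (2011), 1151--1178.
\bibitem{BMan} K. Bringmann and J. Manschot, {\it From sheaves on $\mathbb P^2$ to a generalization of the Rademacher expansion}, Amer. J. Math. {\bf 135} (2013), 1039--1065.
\bibitem{BO} K. Bringmann and K. Ono, {\it The $f(q)$ mock theta function conjecture and partition ranks}, Invent. Math. {\bf 165} (2006), 243--266.
\bibitem{GS} D. Goldfeld and P. Sarnak, {\it Sums of Kloosterman sums}, Invent. Math. {\bf 71} (1983), 243--250.
\bibitem{GM} L. Grimmelt and J. Merikoski, {\it Weighted averages of $\operatorname{SL}_2(\R)$ automorphic kernel. Part I: non-oscillatory functions}, arXiv:2505.00489.
\bibitem{IwTopics} H. Iwaniec, {\it Topics in classical automorphic forms}, Amer. Math. Soc., Providence, RI, 1997.
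\bibitem{IwSpectral} H. Iwaniec, {\it Spectral methods of automorphic forms}, second edition, Amer. Math. Soc., Providence, RI, 2002.
\bibitem{Knopp} M. Knopp, {\it Modular functions in analytic number theory}, Markham, Chicago, 1970.
\bibitem{Mauth} L. Mauth, {\it Exact formula for 1-lower run overpartitions}, arXiv:2307.10441.
\bibitem{Rademacher} H. Rademacher, {\it On the expansion of the partition function in a series}, Ann. of Math. {\bf 44} (1943), 416--422.
\bibitem{Rausch} K. Rausch, {\it A Rademacher exact type formula for $\operatorname{pod}_2(n)$}, arXiv:2604.18241.
\bibitem{Rhoades} R. Rhoades, {\it Asymptotics for the number of strongly unimodal sequences}, Int. Math. Res. Not. (2014), 700--719.
\bibitem{Sarnak} P. Sarnak, {\it Additive number theory and Maass forms}, Lecture Notes in Math. {\bf 1052}, Springer, 1984, 286--309.
\bibitem{SS} J.-P. Serre and H. Stark, {\it Modular forms of weight $1/2$}, Lecture Notes in Math. {\bf 627}, Springer, 1977, 27--67.
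\bibitem{Zw} S. Zwegers, {\it Mock $\theta$-functions and real analytic modular forms}, Contemp. Math. {\bf 291} (2001), 269--277.
\bibitem{ZwThesis} S. Zwegers, {\it Mock theta functions}, Ph.D. thesis, Universiteit Utrecht, 2002.
\end{thebibliography}
\end{document}
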